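\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\SDS}{\boldsymbol{\Sigma}^1_1\text{-}\mathsf{DS}}
\newcommand{\CB}{\mathsf{C}_{\mathbb{N}^\mathbb{N}}}
\newcommand{\CC}{\mathsf{C}_{2^\mathbb{N}}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\CWO}{\mathsf{CWO}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\Rank}{\mathsf{Rank}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
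\newcommand{\leqT}{\leq_{\mathrm{T}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Sc}{\mathcal{S}}

\title{The weakness of infinitely many descending sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that descending sequences in infinitely many linear orders cannot do the work of a path through one tree. There is a computable ill-founded tree $T$ such that every computable sequence of ill-founded linear orders has descending sequences whose join does not even compute a pointwise bound on a path through $T$. This remains true for $\Sigma^1_1$-presented orders and for bad sequences in non-well quasi-orders. The same construction separates two standard equivalents of $\ATR_0$: two-sided arithmetical transfinite recursion is not Weihrauch reducible to two-sided comparability of well-orders, even with infinitely many parallel calls followed by weak K\"onig's lemma. We also prove that no total problem below $\CB$, used in parallel, closes the gap between descending sequences and paths. The main tool is a forcing which adds a descending sequence to an exponential of a linear order without adding one to its base.
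\end{abstract}

\tableofcontents

\section{Introduction}

Ill-founded trees and ill-founded linear orders are usually treated as interchangeable. A linear order gives the tree of its finite descending sequences, a tree gives its Kleene--Brouwer order, and both translations preserve and reflect ill-foundedness. Such translations underlie much of hyperarithmetic theory, as well as Friedman's theorem that $\ATR_0$ is equivalent to the comparability of well-orders \cite[Theorem V.6.8]{Simpson}. Witnesses do not translate equally well in the two directions. A path through the tree of descending sequences is a descending sequence, whereas a descending sequence in the Kleene--Brouwer order only \emph{converges} to a path.

We ask whether this limit can be avoided by making more use of linear orders. In the setting of Weihrauch reducibility, this means comparing the problems
\begin{itemize}
\item find a descending sequence in an ill-founded linear order ($\DS$),
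\item find a bad sequence in a non-well quasi-order ($\BS$), and
\item given two linear orders, compare them or find a descending sequence in one ($\CWO_2$)
\end{itemize}
with the problems
\begin{itemize}
\item find a path through an ill-founded tree ($\CB$), and
\item given a linear order, find a jump hierarchy along it or a descending sequence in it ($\ATR_2$).
\end{itemize}

Goh, Pauly and Valenti observed that $\CB\equivW\mathsf{lim}*\DS$, and showed that a single call to $\DS$ is weak \cite{GPV21,GPV24}. For example, neither $\DS$ nor the strictly stronger $\BS$ computes K\"onig's lemma. They also showed that the version $\SDS$ for analytically presented orders is strictly below $\CB$. The parallelization $\widehat{\DS}$ is far stronger than $\DS$, as it computes every hyperarithmetic set.

The closest earlier work on infinitely many orders is by Calvert, Franklin and Turetsky \cite[\S4]{CFT23}, \cite[\S3]{CFT25}. They noticed that a bound on a descending sequence computes a descending sequence. They then constructed a fast-growing function which uniformly computes descending sequences in all computable ill-founded orders, but does not compute paths through all computable ill-founded trees. This already gives $\widehat{\DS}\leW\CB$. What their oracle lacks is compactness: every set of PA degree relative to it computes all these paths. Their results thus suggest that $\widehat{\DS}$ followed by weak K\"onig's lemma ($\CC$) might be $\CB$. Equivalently, $\widehat{\DS}$ might be the problem $\Maj$ of bounding a path.

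Our main theorem (Theorem~\ref{thm:main}) refutes this in a strong, non-uniform way. In the Weihrauch degrees it gives
\begin{equation}\label{eq:main}
\ATR_2\ \nleqW\ \CC*\bigl(\widehat{\SDS}\times\widehat{\BS}\times\widehat{\CWO_2}\bigr).
\end{equation}
Since $\ATR_2\leqW\CB$, this contains the separations of $\SDS$ and $\widehat{\DS}$ from $\CB$ mentioned above. It also contains the theorem of Angl\`es d'Auriac and Kihara \cite{AK} that parallel $\boldsymbol{\Sigma}^1_1$-choice on $\N$ is strictly below $\CB$, whose proof used a construction of Harrington.

The factor $\CWO_2$ is of independent interest. For inputs promised to be well-ordered, comparability and transfinite recursion are Weihrauch equivalent \cite{KMP,Goh}, as Friedman's theorem would lead one to expect. Goh \cite{Goh} introduced the two-sided versions, which drop the promise. By \eqref{eq:main}, the equivalence fails for them. To our knowledge, even $\ATR_2\nleqW\CWO_2$ is new.

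The proof exploits a mismatch of scales. It is classical that about $2\alpha$ jumps suffice to measure a linear order up to $\omega^\alpha$. So, given $\xi$, there is $\delta$ such that a jump hierarchy of length $\delta$ measures linear orders up to $\delta^\xi$. By overspill, $\xi$ may be taken ill-founded. One descending sequence in $\delta^\xi$ then solves all the problems about linear orders at once. We show that it can be added while $\delta$ stays well-founded.

Section~\ref{sec:background} collects the background. In Section~\ref{sec:rank} we make the measurement precise, and in Section~\ref{sec:force} we present the forcing. Section~\ref{sec:main} proves the main theorem and its corollaries.

In Section~\ref{sec:total} we allow an arbitrary total problem $F\leqW\CB$ in parallel. This covers every true $\Pi^1_2$ statement, viewed as a problem. We prove (Theorem~\ref{thm:total}) that
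\[ \CB\ \nleqW\ \CC*\bigl(\widehat{\BS}\times F\bigr), \]
although $\CB\equivW\Maj\times F$ for a suitable such $F$. Finally, Section~\ref{sec:sharp} shows that the order of the quantifiers in the main theorem cannot be improved.

\section{Background}\label{sec:background}

We follow \cite{BGP} for Weihrauch reducibility $\leqW$, the parallel product $\times$, the parallelization $\widehat{f}$ and the compositional product $*$. We identify objects with their names.

Linear orders and quasi-orders have domain contained in $\N$. Unless stated otherwise, they are given by the characteristic function of the order relation. Descending sequences are strictly decreasing, and they are infinite unless called finite. A sequence $(x_i)_i$ in a quasi-order is \emph{bad} if $x_i\not\preceq x_j$ whenever $i<j$, and a quasi-order is a \emph{wqo} if it has no infinite bad sequence. For a linear order $A$ and $b\in A$, we write $A_{<b}$ and $A_{\le b}$ for the initial segments determined by $b$. A function $g$ \emph{majorizes} $f$ if $f(n)\le g(n)$ for all $n$.

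For $J\subseteq A\times\N$, let $J_b$ be its $b$-th column and let $J_{<b}=J\cap(A_{<b}\times\N)$. We call $J$ a \emph{jump hierarchy along $A$ starting with $P$} if $J_b=P$ when $b$ is the least element of $A$, and $J_b=(J_{<b})'$ otherwise. When $P$ is not mentioned it is empty. Besides $\DS$, $\BS$ and $\CB$, we use the following problems.
\begin{itemize}
\item $\CC$: given an infinite binary tree, find a path.
\item $\Maj$: given an ill-founded tree $T\subseteq\N^{<\N}$, find a function majorizing some path through $T$.
\item $\SDS$: given a $\boldsymbol{\Sigma}^1_1$-code for the relation $\le_L$ of an ill-founded linear order $L$, find a descending sequence. The domain of $L$ is $\{x: x\le_L x\}$.
\item $\ATR_2$: given a linear order $A$ and a set $P$, find a descending sequence in $A$ or a jump hierarchy along $A$ starting with $P$.
\item $\CWO_2$: given two linear orders, find a descending sequence in one of them or an isomorphism from one onto an initial segment of the other.
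\end{itemize}
In the last two problems, a solution also says which alternative it provides. Observe that $\SDS$ can choose from a non-empty $\boldsymbol{\Sigma}^1_1$ set $S\subseteq\N$: order $S\times\N$ by the reverse order of codes.

A \emph{Scott set} is a Turing ideal which contains a path through each of its infinite binary trees. We use the compositional product only as follows. If $f\leqW\CC*g$, then there is a computable functional $\Phi$ taking $f$-instances to $g$-instances, such that every Scott set containing $x$ and a solution to $\Phi(x)$ contains a solution to $x$.

We need four standard facts from hyperarithmetic theory \cite{Sacks,AshKnight}. All ordinals in them are computable.
\begin{itemize}
\item[(H1)] The jump hierarchy along a computable well-order of limit type $\delta$ computes $\emptyset^{(\alpha)}$ for every $\alpha<\delta$.
\item[(H2)] Suppose $P\leqT\emptyset^{(\beta)}$, and $Y$ is defined from $P$ by arithmetical recursion along a computable well-order of type $\gamma$. Then every set arithmetical in $P\oplus Y$ is computable from $\emptyset^{(\beta+\omega\cdot(\gamma+1))}$.
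\item[(H3)] If $R\subseteq\N^2$ is $\Pi^1_1$ and $\forall n\exists m\,R(n,m)$, then some hyperarithmetic $f$ satisfies $\forall n\,R(n,f(n))$.
\item[(H4)] Every $\Sigma^1_1$ subset of $\N^\N$ is the projection of the set of paths through a computable tree. Every $\Sigma^1_1$ subset of $\N$ has the form $\{x:K_x\text{ is ill-founded}\}$ for a computable sequence of linear orders $K_x$. Both statements are uniform and relativize.
\end{itemize}

Fix a computable linear order $H$ whose well-founded part $W$ has type $\omega_1^{\mathrm{CK}}$ \cite{Harrison}. We call the elements of $W$ \emph{standard}, and write $|a|$ for the type of $H_{<a}$ when $a\in W$. By $\Sigma^1_1$-boundedness, $W$ is not $\Sigma^1_1$. This gives \emph{overspill}: every $\Sigma^1_1$ subset of $H$ containing $W$ has a nonstandard element. In particular, some $H_{<a}$ with $a$ nonstandard carries a jump hierarchy. Replacing $H$ by it, we assume that $H$ itself carries one.

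The first of the next two lemmas is classical. The second is due to Calvert, Franklin and Turetsky \cite{CFT23,CFT25}.

\begin{lemma}\label{lem:two}
If $J\ne K$ are jump hierarchies along a computable linear order $A$, then $J\oplus K$ computes a descending sequence in $A$.
\end{lemma}
\begin{proof}
The set $\{b:J_b\neq K_b\}$ is non-empty, is c.e.\ in $J\oplus K$, and has no least element.
\end{proof}

\begin{lemma}\label{lem:maj}
If $g$ majorizes a descending sequence $(x_n)_n$ in $L$, then $g\oplus L$ uniformly computes a descending sequence in $L$.
\end{lemma}
\begin{proof}
Let $y_n$ be the $L$-greatest element of $L$ which is numerically at most $g(n)$ and, if $n>0$, lies $L$-below $y_{n-1}$. By induction $x_n$ is a candidate, so $y_n$ exists and $y_n\ge_L x_n$.
\end{proof}

We end with two lemmas which reduce $\SDS$ and $\BS$ to statements about suborders of hyperarithmetic linear orders.

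\begin{lemma}\label{lem:sigma}
For every uniformly $\Sigma^1_1$ sequence $(L_n)_n$ of linear orders there is a hyperarithmetic sequence $(L^*_n)_n$ of linear orders on $\N$ such that each $L_n$ is a suborder of $L^*_n$.
\end{lemma}
\begin{proof}
Given $n$ and distinct numbers $x_0,\dots,x_m$ with $m\ge1$, put $x_{m+1}=x_0$. There is $i\le m$ for which $x_i\le_{L_n}x_{i+1}$ fails. This is a $\Pi^1_1$ condition, so by (H3) we can select such a pair $(x_i,x_{i+1})$ hyperarithmetically in $n$ and the tuple. The pairs of distinct numbers that are never selected for $n$ form a hyperarithmetic directed graph which contains $<_{L_n}$ and has no cycle. Let $L^*_n$ be a linear extension of its transitive closure. Such an extension can be computed uniformly from the closure.
\end{proof}

The next lemma is an effective form of the decomposition of quasi-orders into directed sets \cite{ET}, as used for linear extensions in \cite{dJP,Montalban}. A crude bound on its complexity is all we need.

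\begin{lemma}\label{lem:lin}
There is an arithmetical map taking each quasi-order $Q$ to a linear order $L(Q)$ on a subset of $Q$, such that every descending sequence in $L(Q)$ is bad in $Q$, and $L(Q)$ is ill-founded if $Q$ is not a wqo.
\end{lemma}
\begin{proof}
Write $\up p=\{x\in Q:p\preceq x\}$. Call $C\subseteq Q$ \emph{simple} if it is a finite Boolean combination of such cones. Simple sets are handled through their finite codes. Call $p\in C$ a \emph{pivot} of $C$ if any two elements of $C\cap\up p$ have a common upper bound in $C$.

Suppose first that some non-empty simple $C$ has no pivot. Starting from $p_0\in C$, choose $x_i,p_{i+1}\in C\cap\up p_i$ with no common upper bound in $C$. If $i<j$ then $p_{i+1}\preceq x_j$, so $x_i\not\preceq x_j$. Let $L(Q)$ be the order $x_0>x_1>\cdots$.

Otherwise, for each non-empty simple $C$ choose a pivot $p_0$ and a sequence $p_0\preceq p_1\preceq\cdots$ in $C$ which is cofinal in $C\cap\up p_0$. For $x\in C$, let $h_C(x)\le\omega$ be the number of $i$ with $p_i\preceq x$. Then $h_C$ is monotone, $h_C(p_i)>i$, and $C[i]=h_C^{-1}(i)$ is simple for $i<\omega$.

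If $C$ contains an infinite bad sequence, then so does some $C[i]$ with $i<\omega$. Indeed, either the sequence lies in $C[0]$, or one of its terms lies in $\up p_0$ and hence below some $p_j$. In the second case $h_C\le j$ on all later terms, and the pigeonhole principle applies.

Define the \emph{address} $(i_k)_k$ of $x\in Q$ by $C_0=Q$, $i_k=h_{C_k}(x)$ and $C_{k+1}=C_k[i_k]$. If some $i_k$ is $\omega$, let all later entries be $\omega$. Let $L(Q)$ consist of the numerically least element with each address, ordered lexicographically by address. If $x\preceq y$, then the address of $x$ is at most that of $y$. So descending sequences are bad.

If $Q$ is not a wqo, there are finite $i_0,i_1,\dots$ such that none of the corresponding sets $C_k$ is a wqo. Take $y_k\in C_k$ with $h_{C_k}(y_k)>i_k$. The addresses of the $y_k$ strictly decrease, so $L(Q)$ is ill-founded.

The case distinction and all choices in the definition of $L(Q)$ can be made arithmetically in $Q$, by taking least codes.
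\end{proof}

\section{Ranking linear orders}\label{sec:rank}

We need a way of measuring a linear order against a scale $\Lambda$ which still makes sense when $\Lambda$ is ill-founded. Let $L^+$ be $L$ with a new greatest element $\top$, and let $\infty$ be a new element above $\Lambda$.

\begin{definition}
A \emph{$\Lambda$-ranking} of $L$ is a map $r\colon L^+\to\Lambda\cup\{\infty\}$ such that for all $x\in L^+$:
\begin{enumerate}
\item if $r(x)\neq\infty$, then $r$ maps $L_{<x}$ isomorphically onto $\Lambda_{<r(x)}$;
\item if $r(x)=\infty$, then for every $\lambda\in\Lambda$ there is $y<x$ with $r(y)\ge\lambda$.
\end{enumerate}
The ranking is \emph{full} if $r(\top)=\infty$.
\end{definition}

Being a ranking is an arithmetical property.

\begin{lemma}\label{lem:use}
Let $\Lambda$ be computable and let $E$ be a descending sequence in $\Lambda$.
\begin{enumerate}
\item From $E$, an order $L$ and a full $\Lambda$-ranking of $L$, one can uniformly compute a descending sequence in $L$.
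\item From $E$, two orders and $\Lambda$-rankings of both, one can uniformly compute a $\CWO_2$-solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Under either clause of the definition, $\lambda<r(x)$ implies that some $y<x$ has $r(y)\ge\lambda$. For (1), start at $\top$ and search successively for $x_0>x_1>\cdots$ with $r(x_k)\ge E(k)$. For (2), use (1) if one of the rankings $r_0,r_1$ is full. Otherwise, say $r_0(\top)\le r_1(\top)<\infty$. Then $r_1^{-1}\circ r_0$ maps the first order isomorphically onto an initial segment of the second.
\end{proof}

When $\Lambda$ is a well-order, every $L$ has a \emph{canonical} ranking. Put $r(x)=\lambda$ if $L_{<x}\cong\Lambda_{<\lambda}$, and $r(x)=\infty$ if there is no such $\lambda$. Clause (1) is clear. For clause (2), if $r(y)<\lambda$ for all $y<x$, then $L_{<x}$ is a well-order no longer than $\Lambda_{<\lambda}$, so $r(x)\neq\infty$. The canonical ranking of an ill-founded order is full.

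The next lemma is a rough form of the usual calculation of the complexity of ordinals \cite{AshKnight}. Its point is that the number of jumps depends on $\gamma$, rather than on $\omega^\gamma$.

\begin{lemma}\label{lem:cost}
Let $\beta,\gamma$ be computable ordinals and let $\Lambda$ be a computable well-order of type at most $\omega^\gamma$. If $(L_n)_n\leqT\emptyset^{(\beta)}$ is a sequence of linear orders, then the sequence of their canonical $\Lambda$-rankings is computable from $\emptyset^{(\beta+\omega\cdot(\gamma+1))}$.
\end{lemma}
\begin{proof}
Add $\Lambda$ to the sequence. For $\alpha<\gamma$ and $u\le v$ in some $L_n^+$, let $S_\alpha(u,v)$ say that $[u,v)$ is a well-order of type less than $\omega^\alpha$. Let $V_\alpha(u,v)$ say that it is a well-order of type at most $\omega^\alpha$. By Cantor normal form,
\begin{itemize}
\item $S_\alpha(u,v)$ holds iff there are $k\ge0$, points $u=u_0\le\dots\le u_k=v$ and ordinals $\alpha_1,\dots,\alpha_k<\alpha$ with $V_{\alpha_i}(u_{i-1},u_i)$ for each $i$;
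\item $V_\alpha(u,v)$ holds iff $S_\alpha(u,w)$ holds for all $w\in[u,v)$.
\end{itemize}
This is an arithmetical recursion along a computable copy of $\gamma$. An interval has type exactly $\omega^\alpha$ iff it satisfies $V_\alpha$ and not $S_\alpha$.

For $\lambda\in\Lambda$, the type of $\Lambda_{<\lambda}$ is less than $\omega^\gamma$. Hence $(L_n)_{<x}\cong\Lambda_{<\lambda}$ iff both orders split into the same finite number of consecutive half-open intervals, with corresponding intervals having the same type $\omega^{\alpha_i}$, $\alpha_i<\gamma$. The rankings are therefore arithmetical in the orders and the result of the recursion. Apply (H2).
\end{proof}

Let $B$ be a linear order with least element $0$, and let $\xi$ be any linear order. The \emph{exponential} $B^\xi$ consists of the functions $u\colon\xi\to B$ which are $0$ at all but finitely many points. Two functions are compared at the greatest point where they differ. For well-orders this is ordinal exponentiation. For $a,d\in H$, define the computable linear order
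\[ \Lambda_{a,d}=(1+H_{\le d}+1)^{H_{<a}}. \]

\begin{proposition}\label{prop:scale}
Let $a\in W$ and let $P$ be hyperarithmetic. There are $d\in W$ above $a$ and a Turing ideal $\mathcal I$ such that:
\begin{enumerate}
\item $\mathcal I$ contains $P$ and is closed under the jump;
\item for every sequence of linear orders in $\mathcal I$, the sequence of their canonical $\Lambda_{a,d}$-rankings is in $\mathcal I$;
\item every set in $\mathcal I$ is computable from the jump hierarchy along $H_{<d}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a computable ordinal $\mu>|a|$ with $P\leqT\emptyset^{(\mu)}$, and put $\kappa=\omega^\mu$. Then $\kappa$ is a limit and $\mu\le\kappa$. Let $d$ be the element with $|d|=\kappa^4$. Let $\mathcal I$ consist of the sets computable from $\emptyset^{(\alpha)}$ for some $\alpha<\kappa^4$. Then (1) is clear, and (3) follows from (H1).

The type of $\Lambda_{a,d}$ is at most
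\[ (\kappa^5)^\kappa=\omega^{\mu\cdot5\cdot\kappa}=\omega^{\mu\cdot\kappa}\le\omega^{\kappa^2}. \]
Moreover $\omega\cdot(\kappa^2+1)\le\kappa^3+\kappa<\kappa^4$, and the ordinals below $\kappa^4=\omega^{\mu\cdot4}$ are closed under addition. So (2) follows from Lemma~\ref{lem:cost} with $\gamma=\kappa^2$.
\end{proof}

\section{Descending sequences in exponentials}\label{sec:force}

By results of Girard and Hirst \cite{Hirst}, the closure of well-orders under exponentiation is equivalent to arithmetical comprehension. The reversal uses an order built for the purpose. We need to break exponentiation at a base that is given to us.

\begin{theorem}\label{thm:force}
Let $A$ and $\xi$ be computable linear orders, with $\xi$ ill-founded. Suppose that $Z$ computes no descending sequence in $A$. Then there is a Scott set which contains $Z$ and a descending sequence in $(1+A+1)^\xi$, but contains neither $Z'$ nor a descending sequence in $A$.
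\end{theorem}

The work lies in adding the one descending sequence.

\begin{lemma}\label{lem:force}
Under the same hypotheses, $(1+A+1)^\xi$ has a descending sequence $E$ such that $Z\oplus E$ computes neither $Z'$ nor a descending sequence in $A$.
\end{lemma}
\begin{proof}
Write $B=1+A+1$, with least element $0$ and greatest element $t$, and put $\Lambda=B^\xi$. A \emph{cell of level} $\eta\in\xi$ is a set of the form
\[ \{v\in\Lambda: v(\zeta)=u(\zeta)\text{ for all }\zeta\ge\eta\},\qquad u\in\Lambda. \]
Cells are convex. Call a cell of level $\eta$ \emph{large} if $\xi_{<\eta}$ is ill-founded. Large cells exist. Given a large cell $C$ of level $\eta$, choose $\eta'<\eta$ with $\xi_{<\eta'}$ ill-founded. For $b\in B$, let
\[ C_b=\{v\in C: v(\eta')=b,\text{ and }v(\zeta)=0\text{ whenever }\eta'<\zeta<\eta\}. \]
These are large cells contained in $C$, and $C_b$ lies entirely below $C_{b'}$ when $b<b'$.

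The letters $\sigma,\tau,\rho$ denote finite descending sequences in $\Lambda$. Write $\tau>C$ if every entry of $\tau$ lies above all of $C$. Write $\tau\ge C$ if every entry lies in $C$ or above all of $C$. The relations $\tau>C_b$ and $\tau\ge C_b$ are decidable uniformly in $\tau$ and $b$, and
\begin{equation}\label{eq:cells}
\text{if }b<b'\text{ and }\tau\ge C_{b'},\text{ then }\tau>C_b.
\end{equation}

A \emph{condition} is a pair $(\sigma,C)$ with $C$ large and $\sigma>C$. A condition $(\tau,D)$ \emph{extends} it if $\sigma\sqsubseteq\tau$ and $D\subseteq C$. In that case $\tau\ge C$, by convexity. We build a sequence of conditions, each extending the previous one, and let $E$ be the union of their first components. Thus, if $(\sigma,C)$ occurs in the sequence, every finite initial segment $\rho$ of $E$ satisfies $\rho\ge C$. It suffices to show that each of the following countably many requirements can be met by extending an arbitrary condition $(\sigma,C)$.

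\smallskip
\emph{Making $E$ longer.} Choose $v\in C_t$ and pass to $(\sigma^\frown v,C_0)$.

\smallskip
\emph{Ensuring $\Phi^{Z\oplus E}\neq Z'$.} Let $G$ be the computable set of all $\tau\sqsupseteq\sigma$ with $\tau>C_0$. If $\Phi^{Z\oplus\tau}(n)$ converges to a value other than $Z'(n)$ for some $n$ and $\tau\in G$, pass to $(\tau,C_0)$. Otherwise there is $n$ such that $\Phi^{Z\oplus\tau}(n)$ diverges for all $\tau\in G$, since if not, $Z$ would compute $Z'$ by searching through $G$. Pass to $(\sigma,C_t)$. By \eqref{eq:cells}, all sufficiently long initial segments of $E$ will be in $G$. So $\Phi^{Z\oplus E}(n)$ diverges.

\smallskip
\emph{Ensuring that $\Phi^{Z\oplus E}$ is not a descending sequence in $A$.} Let $\varphi(\tau)$ be the longest finite $A$-descending sequence of the form $\langle\Phi^{Z\oplus\tau}(i):i<m\rangle$, where $m\le|\tau|$ and each computation halts within $|\tau|$ steps. The map $\varphi$ is $Z$-computable and monotone under $\sqsubseteq$. We claim that there are $b\in B$ and $\tau\sqsupseteq\sigma$ with $\tau>C_b$ such that
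\[ \varphi(\rho)=\varphi(\tau)\quad\text{for all }\rho\sqsupseteq\tau\text{ with }\rho\ge C_b. \]
Passing to $(\tau,C_b)$ then meets the requirement, since $\varphi$ becomes constant along $E$.

Suppose that the claim fails. We use each output of $\Phi$ to select the next cell. Put $\tau_0=\sigma$ and $b_0=t$. Given $\tau_k>C_{b_k}$, search for $\tau_{k+1}\sqsupseteq\tau_k$ such that $\tau_{k+1}\ge C_{b_k}$ and $\varphi(\tau_{k+1})$ properly extends $\varphi(\tau_k)$. The search succeeds because the claim fails. Let $b_{k+1}\in A$ be the last entry of $\varphi(\tau_{k+1})$.

We have $b_{k+1}<b_k$. For $k=0$ this holds because $t$ lies above $A$. For $k>0$ it holds because $b_k$ is an earlier entry of the descending sequence $\varphi(\tau_{k+1})$. By \eqref{eq:cells}, $\tau_{k+1}>C_{b_{k+1}}$, so the recursion continues. Now $(b_k)_{k\ge1}$ is a $Z$-computable descending sequence in $A$, a contradiction.
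\end{proof}

It remains to close under weak K\"onig's lemma. Its harmlessness for well-orders is also exploited in \cite{FU}.

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Let $X=Z\oplus E$, with $E$ as in Lemma~\ref{lem:force}. By iterating the relativized hyperimmune-free basis theorem \cite{JS}, we obtain a Scott set $\Sc\ni X$ in which every function is majorized by an $X$-computable function. If $\Sc$ contained a descending sequence in $A$, then $X$ would compute one, by Lemma~\ref{lem:maj}. If $\Sc$ contained $Z'$, then $X$ would compute a bound on the halting times of the computations defining $Z'$, and hence would compute $Z'$.
\end{proof}

\section{Separating $\ATR_2$ from $\DS$, $\BS$ and $\CWO_2$}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(L_n)_n$ be a uniformly $\Sigma^1_1$ sequence of ill-founded linear orders, and let $(Q_n)_n$ be a hyperarithmetic sequence of non-well quasi-orders. There are $d\in H$ and a Scott set $\Sc$ such that:
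\begin{enumerate}
\item some $X\in\Sc$ computes, uniformly in $n$, a descending sequence in $L_n$ and a bad sequence in $Q_n$;
\item the same $X$ computes a $\CWO_2$-solution for every pair of computable linear orders, uniformly in their indices;
\item $\Sc$ contains neither a descending sequence in $H_{\le d}$ nor a jump hierarchy along $H_{\le d}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lin}, we may add the orders $L(Q_n)$ to the sequence $(L_n)_n$ and forget about the $Q_n$. Let $(L_n^*)_n$ be given by Lemma~\ref{lem:sigma}. Let $M_i$ be the computable linear order with index $i$, or the empty order if $i$ is not such an index. By (H4) there is a computable function $e$ such that
\[ x\in L_n\iff M_{e(n,x)}\text{ is ill-founded}. \]
Let $P$ be the hyperarithmetic set $(M_i)_i\oplus(L_n^*)_n$.

Call $a\in H$ \emph{good} if there are $d>a$ and a jump hierarchy $Z$ along $H_{<d}$ such that:
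\begin{itemize}
\item[(a)] $Z$ computes no descending sequence in $H_{\le d}$;
\item[(b)] $Z$ computes $P$ and a sequence $(r_i)_i$, where $r_i$ is a $\Lambda_{a,d}$-ranking of $M_i$;
\item[(c)] $Z$ computes a sequence $(s_n)_n$, where $s_n$ is a full $\Lambda_{a,d}$-ranking of
\[ \widetilde L_n=\text{the restriction of }L^*_n\text{ to }\{x: r_{e(n,x)}\text{ is full}\}. \]
\end{itemize}
These conditions are arithmetical in $Z$ and $P$. Since $P$ is hyperarithmetic, goodness is $\Sigma^1_1$.

Every standard $a$ is good. Indeed, take $d$ and $\mathcal I$ from Proposition~\ref{prop:scale}, and let $Z$ be the jump hierarchy along $H_{<d}$. Condition (a) holds because $d$ is standard. Let the $r_i$ be the canonical rankings. Their sequence is in $\mathcal I$, and hence so are $(\widetilde L_n)_n$ and its sequence $(s_n)_n$ of canonical rankings. If $x\in L_n$, then $M_{e(n,x)}$ is ill-founded, so its canonical ranking is full. Thus $L_n$ is a suborder of $\widetilde L_n$. It follows that $\widetilde L_n$ is ill-founded and $s_n$ is full.

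By overspill there is a nonstandard good $a$. Fix witnesses $d,Z,(r_i)_i,(s_n)_n$. Apply Theorem~\ref{thm:force} with $A=H_{\le d}$ and $\xi=H_{<a}$. We obtain a Scott set $\Sc$ containing $Z$ and a descending sequence $E$ in $\Lambda_{a,d}$, but neither $Z'$ nor a descending sequence in $H_{\le d}$. Put $X=Z\oplus E$.

By Lemma~\ref{lem:use}(1), every order with a full $\Lambda_{a,d}$-ranking is ill-founded. So the earlier inclusion is now reversed: $\widetilde L_n$ is a suborder of $L_n$. By (c) and the same lemma, $X$ uniformly computes descending sequences in the $\widetilde L_n$. This proves (1). Statement (2) follows from (b) and Lemma~\ref{lem:use}(2).

For (3), suppose that $K\in\Sc$ is a jump hierarchy along $H_{\le d}$. If $K_{<d}=Z$, then $Z'=K_d\in\Sc$. If $K_{<d}\ne Z$, then $\Sc$ contains a descending sequence in $H_{<d}$, by Lemma~\ref{lem:two}. Both are impossible.
\end{proof}

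\begin{corollary}\label{cor:W}
$\ATR_2\nleqW\CC*\bigl(\widehat{\SDS}\times\widehat{\BS}\times\widehat{\CWO_2}\bigr)$.
\end{corollary}
\begin{proof}
Suppose there is a reduction, and let $\Phi$ be as in Section~\ref{sec:background}. The instances $\Phi(H_{\le b},\emptyset)$, for $b\in H$, are uniformly computable. Collect all their $\SDS$-components into one sequence and all their $\BS$-components into another, and apply Theorem~\ref{thm:main}. By (1) and (2), $\Sc$ contains a solution to $\Phi(H_{\le b},\emptyset)$ for every $b$. Hence it contains an $\ATR_2$-solution to $(H_{\le d},\emptyset)$, contrary to (3).
\end{proof}

For paths, a single tree defeats all instances.

\begin{corollary}\label{cor:tree}
There is a computable ill-founded tree $T$ with the following property. For all $(L_n)_n$ and $(Q_n)_n$ as in Theorem~\ref{thm:main}, there are descending sequences in the $L_n$ and bad sequences in the $Q_n$ whose join computes no function majorizing a path through $T$.
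\end{corollary}
\begin{proof}
By (H4), let $T$ be a computable tree whose paths project onto the jump hierarchies along $H$. It is ill-founded by our choice of $H$. If the Scott set of Theorem~\ref{thm:main} contained a function majorizing a path, it would contain a path, by weak K\"onig's lemma for bounded trees. It would then contain a jump hierarchy along $H_{\le d}$.
\end{proof}

\begin{corollary}
$\widehat{\DS}\leqW\widehat{\BS}\leW\Maj$.
\end{corollary}
\begin{proof}
The first reduction is trivial, and $\Maj\nleqW\widehat{\BS}$ by Corollary~\ref{cor:tree}. For $\widehat{\BS}\leqW\Maj$, let $Q$ be the join of the given $Q_n$. There is a fixed $m$ such that $Q^{(m)}$ uniformly computes $(L(Q_n))_n$. Consider the tuples consisting of the halting-time functions for the jumps $Q',\dots,Q^{(m)}$ and a descending sequence in each $L(Q_n)$. They form a non-empty set arithmetical in $Q$. By (H4), $\Maj$ can majorize such a tuple. From $Q$ and the bound we compute $Q',\dots,Q^{(m)}$ in turn, then the orders $L(Q_n)$, and then bad sequences by Lemmas~\ref{lem:maj} and~\ref{lem:lin}.
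\end{proof}

Parts (2) and (3) of Theorem~\ref{thm:main} also show that Friedman's theorem fails once it is restricted to computable orders and the empty starting set.

\begin{corollary}
There is an $\omega$-model of $\mathsf{WKL}_0$ which satisfies both of the following.
\begin{enumerate}
\item Of any two computable well-orders, one is isomorphic to an initial segment of the other.
\item Some computable well-order carries no jump hierarchy.
\end{enumerate}
In particular, $\ATR_2$ has a computable instance such that every computable instance of $\widehat{\CWO_2}$ has a solution which computes no solution to it.
\end{corollary}
\begin{proof}
Take $\Sc$ from Theorem~\ref{thm:main}, for any choice of $(L_n)_n$ and $(Q_n)_n$. The order in (2) is $H_{\le d}$.
\end{proof}

\section{Products with total problems}\label{sec:total}

Call a problem \emph{total} if every point of $\N^\N$ is an instance. A problem with arithmetically defined instances and solutions reduces to a total problem below $\CB$: accept every answer on the non-instances. Goh showed that such problems do not compute $\CB$ \cite[Corollary 8.5 and its proof]{Goh}. We show that they do not even help descending sequences to compute it.

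\begin{theorem}\label{thm:total}
If $F\leqW\CB$ is total, then $\CB\nleqW\CC*\bigl(\widehat{\BS}\times F\bigr)$.
\end{theorem}

Here we cannot keep a jump hierarchy out of the Scott set, since $F$ may supply one. Instead, we find a tree whose paths must disagree with a hierarchy that we already have.

\begin{proof}
The reduction of $F$ to $\CB$ gives a $\Sigma^1_1$ relation $R$ such that every $p$ has some $q$ with $R(p,q)$, and every such $q$ is an $F$-solution to $p$. Suppose that the theorem fails, and let $\Phi$ be as in Section~\ref{sec:background}.

By (H4) there are uniformly computable trees $T_{d,k}$, for $d\in H$ and $k\in\N$, whose paths project onto the set of codes for objects of the following two kinds:
\begin{itemize}
\item descending sequences in $H_{\le d}$;
\item jump hierarchies $K$ along $H_{\le d}$ with $k\in K_d$.
\end{itemize}
Call $(d,k)$ \emph{proper} if $\Phi(T_{d,k})$ is total and has the form $((Q_{d,k,n})_n,p_{d,k})$, where each $Q_{d,k,n}$ is a quasi-order. Put $L_{d,k,n}=L(Q_{d,k,n})$ if $(d,k)$ is proper, and let $L_{d,k,n}$ be empty otherwise. The whole family $P=(L_{d,k,n})_{d,k,n}$ is arithmetical. If $T_{d,k}$ is ill-founded, then $(d,k)$ is proper and all the $L_{d,k,n}$ are ill-founded.

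Call $a\in H$ \emph{good} if there are $d>a$, a proper pair $(d,k)$ and a set $Z$ such that:
\begin{itemize}
\item[(a)] $Z$ computes no descending sequence in $H_{\le d}$;
\item[(b)] $Z$ computes a jump hierarchy $J$ along $H_{\le d}$ with $k\notin J_d$;
\item[(c)] $Z$ computes $P$, some $q$ with $R(p_{d,k},q)$, and a sequence of full $\Lambda_{a,d}$-rankings of the orders $L_{d,k,n}$, $n\in\N$.
\end{itemize}
Goodness is $\Sigma^1_1$.

Let $a$ be standard. Take $d$ and $\mathcal I$ from Proposition~\ref{prop:scale}, and let $J$ be the jump hierarchy along $H_{\le d}$. The set
\[ U=\{k:\text{for all }n,\text{ the canonical }\Lambda_{a,d}\text{-ranking of }L_{d,k,n}\text{ is full}\} \]
belongs to $\mathcal I$, so $U\leqT J_{<d}$. If $k\in J_d$, then $T_{d,k}$ is ill-founded, so $k\in U$. But $J_d=(J_{<d})'$ is not computable from $J_{<d}$. Hence there is $k\in U\setminus J_d$. The pair $(d,k)$ is proper, because the empty order has no full ranking. Let $Z$ be the join of $J$, $P$, the canonical rankings and some $q$ with $R(p_{d,k},q)$. Then (b) and (c) hold, and (a) holds because $d$ is standard. So $a$ is good.

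By overspill, fix a nonstandard good $a$ with witnesses $d,k,Z,J,q$. Since $H_{\le d}$ is ill-founded, $T_{d,k}$ is an instance of $\CB$. Theorem~\ref{thm:force} gives a Scott set $\Sc$ which contains $Z$ and a descending sequence in $\Lambda_{a,d}$, but no descending sequence in $H_{\le d}$.

By (c) and Lemmas~\ref{lem:use} and~\ref{lem:lin}, $\Sc$ contains a solution to $\Phi(T_{d,k})$. It therefore contains a path through $T_{d,k}$. This path cannot code a descending sequence, so it codes a jump hierarchy $K$ with $k\in K_d$. By (b), $K\neq J$. Lemma~\ref{lem:two} now puts a descending sequence in $H_{\le d}$ into $\Sc$, a contradiction.
\end{proof}

Bounds on paths behave differently. A \emph{rank function} from a tree $T$ to a linear order $A$ is a map $r\colon T\to A$ such that, for all $\sigma\in T$ and $a\in A$,
\[ a<r(\sigma)\iff a\le r(\tau)\text{ for some child }\tau\text{ of }\sigma. \]
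Such a map strictly decreases from a node to its children. Also, from $r$ and a descending sequence $(a_k)_k$ with $a_0\le r(\sigma)$ we can compute a path through $\sigma$: at step $k\geq 1$, move to a child of rank at least $a_k$.

Let $\Rank$ be the problem of finding, for a given tree, either a path or a linear order together with a rank function into it, and saying which. Every tree has a solution, and the definition is arithmetical. So we may regard $\Rank$ as a total problem below $\CB$.

\begin{proposition}
$\CB\equivW\Maj\times\Rank$.
\end{proposition}
\begin{proof}
Both factors reduce to $\CB$, which is closed under products. Conversely, apply both to an ill-founded tree $T$. We may assume that we receive a bound $g$ and a rank function $r$. The nodes of $T$ of length $k$ that are majorized by $g$ form a finite non-empty set. Let $a_k$ be the greatest value of $r$ on this set. The parent of a node in the $(k+1)$-st set lies in the $k$-th, so $a_{k+1}<a_k$. As $a_0$ is the rank of the root, we obtain a path.
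\end{proof}

\section{Solving all computable instances at once}\label{sec:sharp}

In Corollary~\ref{cor:tree} the tree is fixed, but the Scott set behind the proof depends on the sequence of orders. This dependence is necessary. The following is a non-uniform analogue of the result of Calvert, Franklin and Turetsky on PA degrees quoted in the introduction.

\begin{proposition}
Suppose that a Scott set $\Sc$ contains a solution to every computable instance of $\widehat{\DS}$. Then $\Sc$ contains a path through every computable ill-founded tree.
\end{proposition}
\begin{proof}
Let $T$ be such a tree, and let $T_\sigma$ be its subtree above $\sigma\in T$. Being a rank function from $T_\sigma$ to $H$ is a $\Pi^0_2$ property. So there are uniformly computable trees $R_\sigma$ whose paths are these rank functions, paired with Skolem functions for that property.

If $T_\sigma$ is well-founded, there is exactly one such rank function, namely the usual ordinal rank viewed as a map into $W$. Pairing it with the least Skolem function gives a path $\psi(\sigma,\cdot)$ through $R_\sigma$. Leave $\psi(\sigma,\cdot)$ undefined for the other $\sigma$. Then $\psi$ has a $\Pi^1_1$ graph. The problem of bounding a finite $\boldsymbol{\Pi}^1_1$ subset of $\N$ reduces to $\DS$ \cite[Theorem 4.10]{GPV21}. Hence $\Sc$ contains a total function $G$ which majorizes $\psi$ on its domain.

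Let $N$ be the set of $\sigma\in T$ such that $G(\sigma,\cdot)$ majorizes no path through $R_\sigma$. By K\"onig's lemma, $N$ is c.e.\ in $G$. Each member of $N$ extends to a path through $T$. If $N$ contains all such nodes, then $G$ computes a path.

Otherwise, there is $\sigma$ such that $T_\sigma$ is ill-founded and $R_\sigma$ has a path majorized by $G(\sigma,\cdot)$. Since $\Sc$ is a Scott set, it contains a rank function $r\colon T_\sigma\to H$. As $r$ decreases along a path, $H_{<r(\sigma)}$ is ill-founded. By hypothesis $\Sc$ contains a descending sequence in this computable order. Together with $r$, it computes a path through $T$.
\end{proof}

The proof uses only two instances of $\widehat{\DS}$, but chooses the second after seeing a solution to the first. Theorem~\ref{thm:main} shows that no instance chosen in advance can replace them.

Weak K\"onig's lemma entered our arguments only in the last step of the proof of Theorem~\ref{thm:force}. It cannot be replaced there by arithmetical comprehension, since $\CB\equivW\mathsf{lim}*\DS$. This leaves the principles that do not imply arithmetical comprehension.

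\begin{question}
Can the Scott set in Theorem~\ref{thm:force}, and hence in Theorem~\ref{thm:main}, also be made a model of Ramsey's theorem for pairs?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} P.-E.~Angl\`es d'Auriac and T.~Kihara, \emph{A comparison of various analytic choice principles}, J. Symb. Log. \textbf{86} (2021), 1452--1485.

\bibitem{AshKnight} C.~J.~Ash and J.~Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem{BGP} V.~Brattka, G.~Gherardi and A.~Pauly, \emph{Weihrauch complexity in computable analysis}, in: Handbook of Computability and Complexity in Analysis, Springer, 2021, 367--417.

\bibitem{CFT23} W.~Calvert, J.~N.~Y.~Franklin and D.~Turetsky, \emph{Structural highness notions}, J. Symb. Log. \textbf{88} (2023), 1692--1724.

\bibitem{CFT25} W.~Calvert, J.~N.~Y.~Franklin and D.~Turetsky, \emph{Failure modes for structural highness notions}, arXiv:2503.13727.

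\bibitem{dJP} D.~H.~J.~de Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies}, Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{ET} P.~Erd\H{o}s and A.~Tarski, \emph{On families of mutually exclusive sets}, Ann. of Math. \textbf{44} (1943), 315--329.

\bibitem{FU} A.~Freund and P.~Uftring, \emph{More conservativity for weak K\H{o}nig's lemma}, arXiv:2410.20591.

\bibitem{Goh} J.~L.~Goh, \emph{Some computability-theoretic reductions between principles around $\ATR_0$}, arXiv:1905.06868.

\bibitem{GPV21} J.~L.~Goh, A.~Pauly and M.~Valenti, \emph{Finding descending sequences through ill-founded linear orders}, J. Symb. Log. \textbf{86} (2021), 817--854. Errata in arXiv:2010.03840.

\bibitem{GPV24} J.~L.~Goh, A.~Pauly and M.~Valenti, \emph{The weakness of finding descending sequences in ill-founded linear orders}, arXiv:2401.11807.

\bibitem{Harrison} J.~Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

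\bibitem{Hirst} J.~L.~Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Ann. Pure Appl. Logic \textbf{66} (1994), 1--18.

\bibitem{JS} C.~G.~Jockusch and R.~I.~Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{KMP} T.~Kihara, A.~Marcone and A.~Pauly, \emph{Searching for an analogue of $\ATR_0$ in the Weihrauch lattice}, J. Symb. Log. \textbf{85} (2020), 1006--1043.

\bibitem{Montalban} A.~Montalb\'an, \emph{Computable linearizations of well-partial-orderings}, Order \textbf{24} (2007), 39--48.

\bibitem{Sacks} G.~E.~Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{Simpson} S.~G.~Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
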